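\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bR}{\bar R}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

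\title[Linearization of the scale-change action]{Linearization of the scale-change action\\ on the space of metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to topological conjugacy, the scale-change action on the space $\X$ of metric measure spaces with the box topology. It is the scalar multiplication of the Fr\'echet space $(l^2)^{\N}\cong L^2_{\mathrm{loc}}(\R)$. Thus $\X$, which is known not to be a cone over its space of orbits, is a linear space. The nontrivial principal $\R_+$-bundle found by Kazukawa, Nakajima, and Shioya is the bundle of rays of this linear space. We also prove that the base of their bundle is contractible for both the box and concentration topologies.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of metric measure geometry is to understand the totality $\X$ of metric measure spaces up to isomorphism. Unless otherwise stated, $\X$ carries Gromov's box topology \cite{Grmv,MMG}, which is the Gromov-weak topology of probability theory \cite{GPW,Lohr}. The group $\R_+$ of positive reals acts on $\X$ by the change of scale $X\mapsto tX$, which multiplies all distances by $t$. The one-point space $*$ is fixed, and the action is free on $\X_*:=\X\setminus\{*\}$. We put $\Sigma:=\X_*/\R_+$.

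For related moduli spaces the picture is conical. Sturm \cite{St} proved that his space of spaces with the $L^2$-distortion distance is a metric cone. The Gromov-Hausdorff space is a topological cone, and Ishiki \cite{I} has recently shown that it is homeomorphic to $l^2$. For $\X$, Kazukawa, Nakajima, and Shioya proved contractibility and local path connectivity \cite{KNS1}, and they discovered in \cite{KNS} that the conical picture fails. The principal bundle $\X_*\to\Sigma$ is locally trivial but not trivial, and $\Sigma$ is a Hausdorff space in which any two nonempty open sets have intersecting closures. They asked whether $\X$ is homeomorphic to $l^2$ and whether $\X_*$ and $\Sigma$ are contractible \cite[Questions 5.1--5.3]{KNS}. Behind these lies a more basic question.

\begin{itemize}
\item If $\X$ with its change of scale is not a cone over $\Sigma$, what is it?
\end{itemize}

We give a complete answer. Let $E:=l^2$, and let $F:=E^{\N}$ have the product topology. This Fr\'echet space is isomorphic to $L^2_{\mathrm{loc}}(\R)$.

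\begin{thm}\label{thm:main}
There exists a homeomorphism $H\colon\X\to F$ such that
\[
H(tX)=tH(X)\qquad\text{for all }X\in\X\text{ and }t\in\R_+ .
\]
\end{thm}

In other words, $\X$ has an addition which makes it a Fr\'echet space whose multiplication by positive scalars is the change of scale.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item The principal bundle $\X_*\to\Sigma$ is isomorphic to $F\setminus\{0\}\to(F\setminus\{0\})/\R_+$.
\item For any $X,Y\in\X_*$, some homeomorphism of $\X$ commuting with the change of scale sends $X$ to $Y$. In particular, $\Sigma$ is homogeneous.
\item Both $\X$ and $\X_*$ are homeomorphic to $l^2$.
\item In Theorem \ref{thm:main}, $F$ can be replaced neither by a Banach space nor by $\R^{\N}$.
\end{enumerate}
\end{cor}

The spaces $l^2$, $\R^{\N}$, and $F$ are homeomorphic, but their scalar multiplications are mutually non-conjugate. So Theorem \ref{thm:main} says much more than (3). It also explains the pathology found in \cite{KNS}, which is the usual behavior of projective spaces of countable products (see \cite{BS}).

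A separate and elementary argument settles \cite[Question 5.3]{KNS}.

\begin{thm}\label{thm:contr}
The space $\Sigma$ is contractible for the quotients of both the box and the concentration topologies.
\end{thm}

We describe the ideas of the proof of Theorem \ref{thm:main}. Toru\'nczyk's characterization of $l^2$ \cite{T2} cannot be applied to a cross-section, because the action has none. A small mass may sit arbitrarily far away, so that one space can have infinitely many widely separated scales, and a perturbation at a large scale must leave the smaller scales intact. We therefore construct coordinates one at a time and never change a coordinate once it is made.

The first coordinate records, up to a controlled error, the distribution of the distance from the bulk of the space. The $k$-th coordinate records the shape at a scale $R_k$, and it forgets both the very short distances and the mutual position of very distant points. The essential point is to make the map $\phi_k$ formed by these coordinates a soft map. For this we store an auxiliary vector in the short distances. This \emph{code} can be rewritten exactly, by taking a product with a small ultrametric space, without affecting anything recorded earlier. The fibers of the $\phi_k$ then shrink to points, and the limit of their targets is $F$.

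Several tools come from earlier work. Proposition \ref{prop:factor} is Toru\'nczyk's factor theorem \cite{T1} with a parameter, in the spirit of \cite{TW}, and we follow his method. In Proposition \ref{prop:AR} we combine the spectrum of the distance operator with Antonyan's orbit space theorem, as Ishiki \cite{I} did for the Gromov-Hausdorff space. The space of kernels is a version of Sturm's completion \cite{St}, and the random partitions of Lemma \ref{lem:sep} are familiar from graph limits \cite{Lov}.

The paper is arranged as follows. Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:approx} gives two approximation results. Section \ref{sec:radial} studies the distance from the bulk, and Section \ref{sec:code} introduces the codes. The theorems are proved in Section \ref{sec:lin}. Section \ref{sec:Q} lists problems that remain open.

\section{Preliminaries}\label{sec:pre}

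\subsection{Metric measure spaces and kernels}

An \emph{mm-space} is a complete separable metric space with a Borel probability measure. Two of them are identified if their supports are isometric by a measure-preserving map. We refer to \cite{MMG} for the box distance.

\begin{dfn}[Kernel]
A \emph{kernel} on a standard probability space $(\Omega,\mu)$ is a symmetric measurable function $d\colon\Omega^2\to[0,\infty)$ satisfying the triangle inequality for almost every triple. For two kernels we put
\[
\Delta(d,d'):=\inf_\pi\iint\min\{1,|d(x,y)-d'(x',y')|\}\,d\pi(x,x')\,d\pi(y,y'),
\]
where $\pi$ runs over all couplings. Let $\K$ be the metric space of kernels modulo $\Delta=0$.
\end{dfn}

By gluing couplings, a sequence converges in $\K$ if and only if it can be pulled back to one probability space on which it converges in measure. The same argument shows that $\K$ is complete, and it is separable by approximation with step functions.

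A separable measurable pseudo-metric on $\Omega$ defines an mm-space, and we regard $\X$ as a subset of $\K$. Box convergence implies $\Delta$-convergence, and $\Delta$-convergence implies convergence of the distance matrix distributions. Hence $\Delta$ induces the box topology on $\X$ \cite{GPW,Lohr}.

We shall define maps by formulas that commute with pull-back by measure-preserving maps, often after multiplying $\Omega$ by an auxiliary probability space. Such a formula gives a continuous map as soon as it respects convergence in measure. Relations between points of $\Omega$ are understood almost everywhere. We write $U_r(x)$ for the open ball.

\begin{thm}[{\cite[Theorem 2]{GPW}}]\label{thm:GPW}
A sequence $\{X_n\}$ in $\X$ is precompact if the distributions of $d_{X_n}$ are tight and, for each $\ep>0$, there is $\mu_0>0$ such that $\mu_{X_n}\{x\mid\mu_{X_n}(U_\ep(x))\le\mu_0\}\le\ep$ for all large $n$.
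\end{thm}

Let $\Lambda$ be the Polish space of probability distributions on $[0,\infty)$. We identify the distribution of a random variable $f$ with its \emph{tail} $N(r)=P(f>r)$, $r>0$. For $0<a<1$ put
\[
\Gamma_a(f):=\sup_{r>0}\,r\,(N(r)-a)_+ .
\]
This is continuous on $\Lambda$, monotone, and $1$-homogeneous. It satisfies $N(r)\le a+\Gamma_a(f)/r$ and $\Gamma_a(f+c)\le\Gamma_a(f)+c$. Moreover,
\begin{equation}\label{eq:Gamma}
\Gamma_a(f')=\Gamma_a(f)\quad\text{if}\quad
\begin{cases}
\max\{f',c\}=\max\{f,c\}\text{ with }c\le\Gamma_a(f),\text{ or}\\
\min\{f',c\}=\min\{f,c\}\text{ with }P(f\ge c)\le a.
\end{cases}
\end{equation}

We write $\med$ for the middle one of three numbers. We fix a continuous $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{Soft maps}

In this subsection all spaces are separable and metrizable. We use the following classical facts \cite{BP}. The spaces $\R^{\N}$, $F$, $E\setminus\{0\}$, the open unit ball, the unit sphere and a closed hemisphere of $E$, and all separable infinite-dimensional Banach spaces are homeomorphic to $E$. There is also a homeomorphism
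\begin{equation}\label{eq:hole}
\{w\in E\mid\|w\|\ge1\}\longrightarrow E\quad\text{equal to the identity for }\|w\|\ge2.
\end{equation}
Indeed, the shell $\{1\le\|w\|\le2\}$ and the ball $\{\|w\|\le2\}$ are copies of $E$ in which the outer sphere is a Z-set, and Z-set unknotting applies.

\begin{dfn}[Soft map]
A map $\phi\colon Y\to P$ is \emph{soft} if, for any map $g\colon W\to P$, every lift of $g$ over a closed subset of $W$ extends to a lift over $W$. When $P$ is a point, this means that $Y$ is an absolute retract (AR). A \emph{corrector} for $\phi$ is a continuous map $\sigma\colon Y\times P\to Y$ with $\phi(\sigma(y,p))=p$ and $\sigma(y,\phi(y))=y$.
\end{dfn}

If $Y$ is an AR and $\phi$ has a corrector, then $\phi$ is soft: extend the partial lift arbitrarily and correct it. A soft map remains soft over any subset of $P$.

\begin{lem}\label{lem:instant}
Let $Y\to P$ be soft and let $T\to P$ be a map. Let $e\colon Y\to T$ and $s\colon T\times(0,1]\to Y$ be continuous maps over $P$ such that $e(s(\xi_n,\tau_n))\to\xi$ whenever $\xi_n\to\xi$ and $\tau_n\to0$. Then $T\to P$ is soft.
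\end{lem}

\begin{proof}
Let $f\colon A\to T$ be a lift of $g\colon W\to P$ over a nonempty closed set $A$. Extend $s(f(a),\tau)$ to a lift $f'\colon W\times(0,1]\to Y$ of $g$. Let $O$ be the set of $(w,\tau)$ for which some $a\in A$ satisfies $\dist(w,a)<\tau$ and $\dist(ef'(w,\tau),ef'(a,\tau))<\tau$. It is an open neighborhood of $A\times(0,1]$.

Choose open sets $W_n$ with $\overline{W_{n+1}}\subset W_n$, $\bigcap W_n=A$, and $W_n\times[2^{-n},2^{-n+1}]\subset O$. Choose continuous $\chi_n\colon W\to[0,1]$ equal to $0$ on $W_{n+1}$ and to $1$ outside $W_n$. Then $\tau:=\sum_{n\ge1}2^{-n}\chi_n$ vanishes exactly on $A$, and $(w,\tau(w))\in O$ for $w\in W_1\setminus A$. Hence $w\mapsto ef'(w,\tau(w))$ extends $f$ continuously.
\end{proof}

\begin{prop}\label{prop:factor}
If $\phi\colon Y\to P$ is a soft map of Polish spaces, then $Y\times E$ and $P\times E$ are homeomorphic over $P$.
\end{prop}

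\begin{proof}
Embed $Y$ in $E$ as a closed set. Softness gives $r\colon P\times E\to Y$ over $P$ with $r(\phi(y),y)=y$. By paracompactness there are open covers $\mathcal U_0=\{Y\},\mathcal U_1,\dots$ of $Y$, with mesh tending to $0$, such that for each $U\in\mathcal U_{n+1}$ the set $r(\phi(\St U)\times\conv\St U)$ lies in a member of $\mathcal U_n$. Here $\St U$ is the star of $U$ in $\mathcal U_{n+1}$.

The metrization lemma \cite[Lemma 6.12]{Kel} gives a complete compatible metric $D\le1$ on $Y$ with the following property. Two points in a common member of $\mathcal U_n$ have $D<2^{-n}$, and two points with $D<2^{-n}$ lie in a common member of $\mathcal U_{n-1}$. It follows that
\[
D\Bigl(r\bigl(\phi(y),\textstyle\sum\lambda_iy_i\bigr),\,y\Bigr)\le8\max_iD(y_i,y)
\]
for every convex combination, taken in $E$, of points $y_i\in Y$.

Now embed $(Y,D)$ isometrically in a separable Banach space $V\neq0$. Extend the inclusion $Y\to E$ to $J\colon V\to E$ by Dugundji's formula $J(v)=\sum\lambda_i(v)y_i$, in which $\lambda_i(v)>0$ implies $\|v-y_i\|\le2\dist(v,Y)$. Then $r_p(v):=r(p,J(v))$ satisfies
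\begin{equation}\label{eq:regular}
\|r_p(v)-y\|\le24\|v-y\|\qquad\text{for }v\in V,\ y\in\phi^{-1}(p).
\end{equation}
Let $S$ be the Banach space of sequences in $V$ with $\sum2^n\|t_n\|<\infty$. For $(y,t)\in Y\times S$ put $p=\phi(y)$, $v_n=y+t_n$, and
\[
s_1:=v_1,\qquad s_{n+1}:=v_{n+1}-r_p(v_n).
\]
By \eqref{eq:regular}, $\|s_{n+1}\|\le\|t_{n+1}\|+24\|t_n\|$, so that $s\in S$.

Conversely, $(p,s)\in P\times S$ determines the $v_n$ recursively, and $y_n:=r_p(v_n)$ satisfies $\|y_{n+1}-y_n\|\le24\|s_{n+1}\|$. Hence $y_n$ converges to some $y\in\phi^{-1}(p)$, and $\|v_n-y\|\le25\sum_{m\ge n}\|s_m\|$ for $n\ge2$. Thus $(v_n-y)_n\in S$. The two constructions are mutually inverse, and the same estimates show that they are continuous.
\end{proof}

\section{Two approximation results}\label{sec:approx}

\begin{prop}\label{prop:AR}
The space $\X$ is an AR.
\end{prop}

\begin{proof}
We first treat the set $\X^1$ of mm-spaces of diameter at most one. For $X\in\X^1$, let $\lambda_i$ be the eigenvalues of the integral operator with kernel $d_X$, and let $f_i$ be orthonormal eigenfunctions. At most $n^2$ eigenvalues satisfy $|\lambda_i|>1/n$.

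Define $u_n^\pm\colon X\to\R^{n^2}$ to have the coordinates $(|\lambda_i|-1/n)^{1/2}f_i$ with $\pm\lambda_i>1/n$, completed by zeros. We have $|u_n^\pm|^2\le n\sum\lambda_i^2f_i^2\le n$, and $u_n^\pm$ is well defined up to $O(n^2)$. So $u=(u_n^\pm)_n$ takes values in a compact product $Q$ of balls, on which a product $G$ of orthogonal groups acts.

Let $\mathrm{Prob}(Q)$ be the set of probability measures on $Q$. It is a compact convex invariant subset of a Banach $G$-space. Hence it is a $G$-AR \cite{A1}, and $Y:=\mathrm{Prob}(Q)/G$ is an AR by Antonyan's theorem that the orbit space of a $G$-AR is an AR for compact metrizable $G$ \cite[Theorem 8]{A2}.

The map $f\colon\X^1\to Y$, $X\mapsto[u_*\mu_X]$, is continuous. Indeed, convergence in measure of the metrics gives Hilbert-Schmidt convergence of the operators. Then the eigenvalues converge, and so do suitably chosen eigenfunctions along a subsequence.

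On $Q\times Q$ consider the invariant functions $\langle u_n^+,v_n^+\rangle-\langle u_n^-,v_n^-\rangle$. Interpolate them linearly to real indices $s\ge1$, and truncate the values to $[0,1]$. Call the result $K_s$. For $\nu\in\mathrm{Prob}(Q)$ and $p\ge1$, the pseudo-metric $\|K_s(u,\cdot)-K_s(v,\cdot)\|_{L^p(\nu)}$ on $(Q,\nu)$ defines a continuous map $e\colon Y\times[1,\infty)^2\to\X^1$.

Regard $K_s$ as a function on $X\times X$. The error $\ep(X,s):=\|K_s-d_X\|_{L^2}$ is continuous, and its square is at most $\sum_i\min\{|\lambda_i|,1/\lfloor s\rfloor\}^2$. By Dini's theorem it tends to $0$ uniformly on compact subsets of $\X^1$. Put $p(X,s):=2+|\log(\ep+1/s)|^{1/2}$.

Let $X_n\to X$ and $s_n\to\infty$. Then $p\to\infty$ and $\ep^{2/p}\to0$, and the mean over $x$ of $\|K_s(x,\cdot)-d(x,\cdot)\|_{L^p}$ is at most $\ep^{2/p}$. The quantity $\|d(x,\cdot)-d(y,\cdot)\|_{L^p}$ is at most $d(x,y)$ and increases to $d(x,y)$ as $p\to\infty$. Comparing with any fixed $p$, we obtain $e(f(X_n),s_n,p(X_n,s_n))\to X$. By Lemma \ref{lem:instant}, $\X^1$ is an AR.

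Finally apply Lemma \ref{lem:instant} to the map $\X^1\times[1,\infty)\to\X$, $(X,t)\mapsto tX$, with $s(X,\tau):=(\min\{\tau d_X,1\},1/\tau)$.
\end{proof}

\begin{lem}\label{lem:sep}
To each kernel $d$ on $\Omega$ and each $\tau\in(0,1]$ one can assign a separable pseudo-metric $S_\tau d$ on $\Omega\times[0,1]$, compatibly with pull-back and continuously for convergence in measure, such that $\|S_\tau d-\min\{d,1/\tau\}\|_{L^2}\le\tau$.
\end{lem}

\begin{proof}
Put $M=1/\tau$ and $d_M=\min\{d,M\}$. Take independent random points $z_i\in\Omega$ and uniform numbers $a_i\in[0,M]$. Let $\mathcal Q_n$ be the partition of $\Omega$ by the values of $\one\{d(x,z_i)>a_i\}$, $i\le n$. Multiply it by the partition of $[0,1]$ into $n$ equal intervals.

Give two points in the same cell the distance $0$, and give two points in different cells the mean of $d_M$ over the product of those cells. This is a pseudo-metric. Let $S^n$ be its expectation. It depends continuously on $(d,M)$. It is separable, since on each of the $n$ intervals it is at most $n\|d_M(x,\cdot)-d_M(y,\cdot)\|_{L^1}$. We have
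\[
\|S^n-d_M\|_{L^2}\le\Bigl(\mathbb E\,\bigl\|d_M-\mathbb E[d_M\mid\mathcal Q_n\otimes\mathcal Q_n]\bigr\|_{L^2}^2\Bigr)^{1/2}+\frac M{\sqrt n}.
\]
The right-hand side is continuous in $(d,M)$ and nonincreasing in $n$.

By the law of large numbers, each function $\int d_M(\cdot,z)f(z)\,d\mu(z)$ with $f$ bounded is almost surely measurable for the $\sigma$-algebra generated by all the $\mathcal Q_n$. Hence $d_M$ is measurable for its square, and the right-hand side tends to $0$. Interpolate $S^n$ linearly in $n$, and choose a sufficiently large continuous $n=n(d,\tau)$ by a partition of unity.
\end{proof}

\section{Radial structure}\label{sec:radial}

\subsection{The radius function}

For a kernel $d$ put
\[
\rho_0(x):=\Gamma_{1/4}(d(x,\cdot)),\qquad\omega:=\Gamma_{1/2}(\rho_0).
\]
The function $\rho_0$ is $1$-Lipschitz, and the closed ball of radius $8\rho_0(x)$ about $x$ has measure at least $5/8$. Hence $d(x,y)\le8\rho_0(x)+8\rho_0(y)$. If $i$ is the essential infimum of $\rho_0$, then $\mu(\rho_0\le9i)\ge5/8$, and so $i/2\le\omega\le9i/2$.

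Let $\nu$ be the probability measure proportional to $(20\omega-\rho_0)_+\mu$, or to $\one\{\rho_0=0\}\mu$ if $\omega=0$. We call the set where its density is positive the \emph{core}. The core has measure at least $5/8$ and diameter at most $320\omega$.

\begin{dfn}[Radius function]
Put $\rho^*(x):=\int d(x,y)\,d\nu(y)$ and $\ur:=1000\,\omega$. The \emph{radius function} of $d$ is $\rho:=\max\{\rho^*,\ur\}$. We denote its tail by $N_d$, or by $N_X$ for an mm-space, and we write
\[
d_\rho(x,y):=|\rho(x)-\rho(y)|,\qquad m(x,y):=\min\{\rho(x),\rho(y)\}.
\]
\end{dfn}

The radius function is $1$-homogeneous in $d$, and
\begin{equation}\label{eq:root}
d_\rho\le d\le d_\rho+2m=\rho(x)+\rho(y).
\end{equation}
For $y$ in the core we have $|d(x,y)-\rho^*(x)|\le320\omega$ and $|d(x,y)-\rho(x)|\le\ur$.

Call $x$ \emph{central} if $\rho^*(x)\le500\omega$. Core points are central. A point whose distance from all core points exceeds $180\omega$ has $\rho_0>20\omega$, and this applies to all noncentral points. By \eqref{eq:Gamma} we obtain the following.

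\begin{itemize}
\item[$(\star)$] Let $d'$ be another kernel on $\Omega$. Suppose that $\rho_0'=\rho_0$ at the central points of $d$, and that $d'>180\omega$ between the noncentral points and the core. Then $d'$ has the same $\omega$ and $\nu$ as $d$.
\end{itemize}

\begin{lem}\label{lem:radius}
\begin{enumerate}
\item If a kernel $d'$ satisfies $d\le d'\le\max\{d,d_\rho+m/5000\}$ on all pairs with $m=\ur$, then it has the same radius function as $d$.
\item If $d_n-d_n'\to0$ in measure and the distributions of $d_n$ are tight, then $\rho_n-\rho_n'\to0$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y$ be central. If $\rho(x)>\ur$, then $d(x,y)\ge d_\rho(x,y)+500\omega$, so that $d'(x,y)=d(x,y)$. Otherwise $d\le d'\le\max\{d,\omega/5\}$ at $(x,y)$. Since $\rho_0\ge2\omega/9$, \eqref{eq:Gamma} gives $\rho_0'(y)=\rho_0(y)$, and $(\star)$ applies. Now $\rho^*$ is unchanged at noncentral points, and it stays at most $\ur$ at central points.

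(2) Outside a set of $x$ of arbitrarily small measure, the distributions of $d_n(x,\cdot)$ lie in a compact subset of $\Lambda$. By continuity of $\Gamma_a$, the differences of the functions $\rho_0$ tend to $0$ in measure, and $\omega_n-\omega_n'\to0$. If $\omega_n$ stays away from $0$, then $\nu_n$ and $\nu_n'$ have bounded densities whose difference tends to $0$ in $L^1$, and the claim follows. If $\omega_n\to0$, use that the two cores overlap in measure at least $1/4$, and that each radius function is within $\ur$ of the distance to any of its core points.
\end{proof}

By \eqref{eq:root} we may add to $\Omega$ a \emph{root} at distance $\rho(x)$ from each $x$. For a function $\alpha\ge0$ on $\Omega$, or on an extension of $\Omega$, put
\begin{multline*}
d^\alpha(x,y):=\min\{\alpha(x),\alpha(y)\}\,d(x,y)\\
+(\alpha(x)-\alpha(y))_+\,\rho(x)+(\alpha(y)-\alpha(x))_+\,\rho(y).
\end{multline*}
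This is the integral over $a>0$ of the kernels obtained by sending the points with $\alpha\le a$ to the root. So it is a kernel, and it defines an mm-space if $d$ does. Also
\begin{equation}\label{eq:cone}
|d^\alpha-d^{\alpha'}|(x,y)\le(|\alpha-\alpha'|\rho)(x)+(|\alpha-\alpha'|\rho)(y).
\end{equation}

\begin{lem}\label{lem:remap}
Let $\omega>0$ and $\mu(\rho\ge M/4)\le1/4$. Let $\rho'$ be a function such that $\rho,\rho'\ge M$ wherever $\rho'\neq\rho$. Put $\alpha:=\rho'/\rho$ where $\rho'\ge\rho$, and $\alpha:=(\rho'-\ur)/(\rho-\ur)$ elsewhere. Then $d^\alpha$ has the same $\omega$ as $d$, and its radius function is $\rho'$. Moreover,
\begin{equation}\label{eq:alpha}
|\alpha-1|\rho\le\tfrac43|\rho'-\rho|,\qquad|\alpha\rho-\rho'|\le\ur .
\end{equation}
\end{lem}

\begin{proof}
We have $M>4\ur$, which gives \eqref{eq:alpha}. Let $y$ be central and $\rho'(x)\neq\rho(x)$. Then $d^\alpha(x,y)$ equals $d(x,y)+(\alpha(x)-1)\rho(x)$ if $\alpha(x)>1$, and it equals $\alpha(x)d(x,y)+(1-\alpha(x))\ur$ otherwise. Both $d(x,y)$ and $d^\alpha(x,y)$ are at least $3M/4$, while $\mu(d(\cdot,y)\ge3M/4)\le\mu(\rho\ge M/2)\le1/4$. So $\rho_0(y)$ is unchanged by \eqref{eq:Gamma}, and $(\star)$ applies. The $\nu$-mean of $d^\alpha(x,\cdot)$ is $\rho'(x)$.
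\end{proof}

\subsection{Prescribing the distribution of the radius}

Put $\delta:=10^{-7}$ and $\delta_k:=4^{-k}\delta$. For a tail $N$ with quantile function $q$, define the \emph{scales}
\[
R_k(N):=\frac1{\delta_k}\int_0^\infty(N(r)-\delta_k)_+\,dr=\frac1{\delta_k}\int_0^{1-\delta_k}q(v)\,dv,\qquad k\ge0 .
\]
They are continuous and $1$-homogeneous. We apply them to random variables, and to kernels through $N_d$. We have
\begin{equation}\label{eq:scales}
N(r)\le\delta_k(1+R_k/r),\qquad R_{k+1}\ge4R_k,\qquad R_0\ge\ur,\qquad\mu(\rho>R_k)\le2\delta_k .
\end{equation}

Let $\cN\subset\Lambda$ be the convex set of tails $B\le\delta$, and put $P_0:=[0,\infty)\times\cN$. For $b=(t,B)\in P_0$ we write
\[
N\sim b\quad\text{if}\quad R_0(N)=t\ \text{ and }\ |N(r)-B(r)|\le t/r\ \text{ for all }r>0 .
\]
This relation is closed and invariant under the change of scale. Its second condition says that $B^-\le N\le B^+$, where
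\[
B^-(r):=\sup_{s\ge r}(B(s)-t/s)_+,\qquad B^+(r):=\min\{1,B(r)+t/r\}.
\]
These tails depend continuously on $b$, and both equal $B$ when $t=0$. Their quantile functions $q_-\le q_+$ satisfy $q_+\ge t$, and $q_-$ takes no value in $(0,t)$.

\begin{prop}\label{prop:move}
There is a continuous map $\mathsf M\colon\X\times P_0\to\X$ with the following properties.
\begin{enumerate}
\item $N_{\mathsf M(X,b)}\sim b$, and $\mathsf M(X,b)=X$ if $N_X\sim b$.
\item If $N_{X_n}\to N$, $b_n\to b$, and $N\sim b$, then $\Delta(\mathsf M(X_n,b_n),X_n)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be the distance from $(N_X,b)$ to the relation $\sim$, for some metric on $\Lambda\times P_0$. We put $\mathsf M(X,b)=X$ if $u=0$, and we now assume $u>0$. Adjoin an independent uniform variable $\zeta\in[0,1]$ and a fair bit $\iota$. Let $v$ be the value of the distribution function of $\rho+u\zeta$ at $\rho+u\zeta$. It is a uniform random variable which depends continuously on the data.

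\emph{Step 1: detaching the outermost mass.} Put $L:=R_0(X)+u/\delta$. Put $a:=\min\{\delta,B^-(0+)+u/t\}$, with $a=\delta$ for $t=0$. This is continuous in the data, and $A:=\{v>1-a\}$ contains $\{q_-(v)>0\}$. With $h:=(L-\rho)_+\one_A$, define
\[
d_1(x,y):=d(x,y)+|h(x)-h(y)|+u\,\one\{\iota(x)\neq\iota(y)\}.
\]
Let $\omega_1,\ur_1,\rho_1$ belong to $d_1$. The last term ensures $\omega_1>0$.

The set $S:=\{\rho\le10\delta R_0(X)\}\setminus A$ has measure at least $3/4$ by \eqref{eq:scales}, and its $d_1$-diameter is at most $20\delta L$. So $\omega_1\le90\delta L$, the set $S$ meets the core of $d_1$, and $\rho_1$ is within $L/100$ of the $d_1$-distance to any point of $S$. The points of $A$ have distance at least $(1-10\delta)L$ from $S$. Therefore
\begin{equation}\label{eq:detach}
\rho_1\ge L/2\ \text{ on }A,\qquad\mu(\rho_1\ge L/8)\le1/4 .
\end{equation}

\emph{Step 2: adjusting the radii.} Suppose $t>0$. For $\theta>0$ put
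\[
\rho_\theta:=\med\bigl(q_-(v),\ \min\{\theta\rho_1,\max\{\rho_1,t\}\},\ q_+(v)\bigr).
\]
Its tail lies between $B^-$ and $B^+$. The number $R_0(\rho_\theta)$ is continuous and nondecreasing in $\theta$. It tends to $0$ as $\theta\to0$ and exceeds $t$ for large $\theta$. It is strictly increasing where it equals $t$, because $\rho_\theta=\theta\rho_1$ wherever $\rho_\theta<t$. Hence there is a unique $\theta$ with $R_0(\rho_\theta)=t$, and this $\theta$ is continuous in the data.

A point with $\rho_\theta>\theta\rho_1$ belongs to $A$, and a point with $\rho_\theta<\theta\rho_1$ has $\rho_\theta\ge t$. Also $\mu(\theta\rho_1\ge t/4)\le\mu(\rho_\theta\ge t/4)\le5\delta$. By \eqref{eq:detach}, Lemma \ref{lem:remap} applies to $\theta d_1$ and $\rho'=\rho_\theta$, with $M=\min\{\theta L/2,t\}$. We define $\mathsf M(X,b)$ to be the resulting space $(\theta d_1)^\alpha=d_1^{\theta\alpha}$.

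For $t=0$ we take $d_1^{\alpha'}$ with $\alpha'=q_B(v)/\rho_1$, where $q_B$ is the quantile function of $B$. Its root is an atom of mass at least $1-\delta$, so its radius function is $q_B(v)$. This proves (1).

As $t\to0$, we have $q_\pm\to q_B$ and $\theta\ur_1\le t\to0$. By \eqref{eq:cone} and \eqref{eq:alpha}, $\mathsf M$ is therefore continuous on $\{u>0\}$. Continuity at $u=0$ follows from (2).

\emph{Step 3: proof of} (2). We omit the index $n$ and write $\approx$ when the difference tends to $0$ in measure. Let $q$ be the quantile function of the limit $N$, and let $t_\infty$ be the limit of $t$.

We have $u\to0$ and $\rho\approx q(v)$. We also have $h\approx0$. This is clear if $t_\infty=0$, and otherwise it holds because $q\ge t_\infty$ wherever the limit of $q_-$ is positive. Hence $d_1\approx d$ and $\rho_1\approx q(v)$.

By \eqref{eq:cone} and \eqref{eq:alpha} it suffices to show, along a subsequence of any subsequence, that $\rho_\theta\approx q(v)$ and that either $\theta\to1$ or $\theta\ur_1\to0$. If $t_\infty=0$, this is clear as above. Let $t_\infty>0$ and $\theta\to\theta_\infty\in[0,\infty]$. If $\theta_\infty<1$, then $R_0(\rho_\theta)\to\theta_\infty t_\infty$, which is impossible. There are two remaining cases.

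Suppose that $0<q<t_\infty$ on a subinterval of $(0,1-\delta)$. Then $\theta_\infty>1$ would give $\liminf R_0(\rho_\theta)>t_\infty$. So $\theta\to1$ and $\rho_\theta\approx q(v)$.

Otherwise $q$ jumps from $0$ to a value at least $t_\infty$ at some $v_0\in(0,1-\delta)$. Then $\rho_\theta\approx q(v)$ on $\{v>v_0\}$, and
\[
\delta R_0(\rho_\theta)\ge\delta R_0(N)+\int_{\{v<v_0\}}\min\{\rho_\theta,t_\infty\}\,d\mu-o(1).
\]
Hence $\rho_\theta\approx0$ on $\{v<v_0\}$, and so $\theta\ur_1\to0$. This completes the proof.
\end{proof}

\section{Coarse kernels and codes}\label{sec:code}

\subsection{Coarse kernels}

Put $\ep_j:=100^{-j}/5000$ for $j\ge0$, and define
\[
c_j(d):=\min\bigl\{\max\{d,\ d_\rho+\ep_jm\},\ d_\rho+2R_j\bigr\}.
\]
The function $d_\rho+\ep_jm$ is a kernel, by the same integral representation as for $d^\alpha$. By \eqref{eq:root}, $c_j(d)$ is a kernel as well.

The map $c_j$ acts on the \emph{angular part} $d-d_\rho\in[0,2m]$ by first raising it to $\ep_jm$ and then capping it at $2R_j$. The cap is inactive where $m\le R_j$, and the angular part is forgotten entirely where $m\ge2R_j/\ep_j$. By Lemma \ref{lem:radius}(1), $c_j(d)$ has the same radius function as $d$. It follows that $c_kc_j=c_k$ for $k\le j$, and that
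\begin{equation}\label{eq:c}
c_j(d)\le d+\ep_jm\ \text{ everywhere},\qquad d\le c_j(d)\ \text{ where }m\le R_j .
\end{equation}
By Lemma \ref{lem:radius}(2), $c_j$ is continuous, and more strongly
\begin{equation}\label{eq:stable}
c_j(d_n)\to\kappa\ \text{ and }\ \Delta(d_n,d_n')\to0\quad\Longrightarrow\quad c_j(d_n')\to\kappa .
\end{equation}

Let $\K_j$ be the set of $\kappa\in\K$ such that $c_j(\kappa)=\kappa$ and
\begin{equation}\label{eq:reg}
\mu\{y\mid\kappa(x,y)<2\ep_j\rho(x)+\eta\}>0\quad\text{for all }\eta>0\text{ and almost all }x .
\end{equation}
For fixed $\eta$, the measure of the set of $x$ violating \eqref{eq:reg} is upper semicontinuous in $\kappa$. So $\K_j$ is a $G_\delta$ subset of $\K$, and it is Polish. By \eqref{eq:c}, $c_j(\X)\subset\K_j$, and $c_k(\K_j)\subset\K_k$ for $k\le j$.

\subsection{Reading and writing}

Fix an injection $(k,i)\mapsto n(k,i)>\max\{k,i\}$, where $k\ge0$ and $i\ge1$. We call the index $(k,i)$ \emph{visible at level $j$} if $n(k,i)\le j$, and \emph{hidden at level $j$} otherwise. At each level only finitely many indices are visible, and every $(k,i)$ is hidden at level $k$.

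Suppose $R_k>0$. The weight $w_k:=\rho\,(R_{k+1}-\rho)_+$ is not identically zero, because $\mu(\rho>0)>\delta_k$ and $\mu(\rho\ge R_{k+1})\le\delta_k/2$. Put
\[
p_k(s):=\iint\one\{d-d_\rho\le sm\}\,w_k(x)\,w_k(y)\,d\mu(x)\,d\mu(y).
\]
For $n=n(k,i)$, let $A_1,A_2,A_3$ be the means of $\log p_k$ over the three consecutive thirds of the interval $(10\ep_n,40\ep_n)$. Define the \emph{reading}
\[
\gamma_{k,i}:=A_1-2A_2+A_3 .
\]
It is invariant under the change of scale.

\begin{lem}\label{lem:read}
If $k<j$ and $(k,i)$ is visible at level $j$, then $\gamma_{k,i}$ is finite and continuous on $\K_j\cap\{R_k>0\}$, and $\gamma_{k,i}(X)=\gamma_{k,i}(c_j(X))$. In particular, every $\gamma_{k,i}$ is continuous on $\X\cap\{R_k>0\}$.
\end{lem}

\begin{proof}
Let $\kappa\in\K_j$. By \eqref{eq:reg} and Fubini's theorem, there is a set of $y$ of positive measure for which $\{x\mid w_k(x)>0,\ \kappa(x,y)<3\ep_j\rho(x)\}$ has positive measure. Two points of such a set satisfy $\kappa<7\ep_jm$. So $p_k(7\ep_j)>0$.

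Along a convergent sequence the monotone functions $p_k$ converge almost everywhere, and continuity follows. On the support of the weights we have $m\le R_{k+1}\le R_j$, so $c_j$ does not alter $p_k(s)$ for $s>\ep_j$.
\end{proof}

We next explain how to change the readings. Cut $[0,1]$ into consecutive intervals of length $\lambda$, the last one possibly shorter. The probability that two random points lie in the same interval increases continuously from $0$ to $1$ with $\lambda\in(0,1]$.

Given $k$ and $v\in\R^{\N}$, choose for each $i$ the $\lambda$ for which this probability is $e^{-|v_i|}$. Give distinct intervals the distance $30\ep_{n(k,i)}$ if $v_i>0$, and $20\ep_{n(k,i)}$ if $v_i<0$. Let $d_v$ be the $l^\infty$-product of these pseudo-metrics. On the product $X\times[0,1]^{\N}$ define
\[
X\oplus_kv:=\max\bigl\{d,\ d_\rho+\min\{m,R_{k+1}\}\,d_v\bigr\}.
\]
The second entry is a pseudo-metric. Indeed, it is the sum of a function of the form $d_v^\alpha$, with root at distance $1$ and $\alpha=\min\{\rho,R_{k+1}\}$, and the pseudo-metric induced by $(\rho-R_{k+1})_+$. So $X\oplus_kv$ is an mm-space. It is continuous in $(X,v)$, and $X\oplus_k0=X$. We put $Q_k:=R_{k+1}/R_k$ when $R_k>0$.

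\begin{lem}\label{lem:write}
\begin{enumerate}
\item The operation $\oplus_kv$ preserves the radius function and the readings $\gamma_{h,i}$ with $h<k$, and it adds $v_i$ to $\gamma_{k,i}$.
\item If $v_i=0$ whenever $(k,i)$ is visible at level $j$, then $c_j(X\oplus_kv)=c_j(X)$. If $c_j(X_n)\to\kappa$ and $v^n_i\to0$ for these $i$, then $c_j(X_n\oplus_kv^n)\to\kappa$.
\item If $v_i=0$ for $i\le Q_k/2$, then all distances change by at most $R_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The radius function is preserved by Lemma \ref{lem:radius}(1). For $h\le k$, the function $p_h(s)$ is multiplied by the probability of $\{d_v\le s\}$. So the $i$-th factor lowers $\log p_h$ by $|v_i|$ to the left of its distance, and leaves it unchanged to the right. This adds $v_i$ to $\gamma_{k,i}$ and does not affect the other readings, which proves (1).

The hidden factors have distances less than $\ep_j$, so $c_j$ does not see them. The finitely many visible factors are trivial with probability tending to one. With \eqref{eq:stable} this gives (2).

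In (3), the change is at most $R_{k+1}100^{-Q_k/2}\le R_k$.
\end{proof}

\begin{dfn}[Code]
Let $\lambda_n(Q):=(1-|Q-n|)_+$, and fix an injection $(l,n)\mapsto i(l,n)\ge n+2$. On $\{R_k>0\}$, the \emph{$k$-th code} $\beta_k\in\R^{\N}$ has the components
\[
\beta_{k,l}:=\sum_{n\ge1}\lambda_n(Q_k)\,\gamma_{k,i(l,n)} .
\]
To \emph{rewrite} the code to a value $\beta$ means to apply $\oplus_kv$ with
\[
v_{i(l,n)}=(\beta_l-\beta_{k,l})\,\lambda_n(Q_k)\Big/\sum_{n'}\lambda_{n'}(Q_k)^2
\]
and with all other $v_i$ equal to $0$.
\end{dfn}

Rewriting is continuous, and the new code is exactly $\beta$. It does nothing if $\beta=\beta_k$, and it changes distances by at most $R_k$.

\subsection{The spaces $T_j^k$}

Call $(h,i)$ \emph{active} for a kernel if $iR_h>R_{h+1}$. This is an open condition, and it implies $R_h>0$. Near any given kernel, the code involves only readings that are active for that kernel.

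For $-1\le k<j$, let $T_j^k$ be the set of pairs $\xi=(\kappa,z)$, where $\kappa\in\K_j$ and $z$ assigns a real number $z_{h,i}$ to each index with $0\le h\le k$ that is active for $\kappa$ and hidden at level $j$. A sequence converges if the kernels converge and each coordinate present at the limit converges. The functions $(iR_h-R_{h+1})_+\tanh z_{h,i}$ embed $T_j^k$ in $\K_j\times\R^{\N}$ as a $G_\delta$ set, so it is Polish. The group $\R_+$ acts by scaling $\kappa$. Define the continuous equivariant map
\[
e_j^k\colon\X\to T_j^k,\qquad e_j^k(X):=\bigl(c_j(X),(\gamma_{h,i}(X))\bigr).
\]

Every active reading $\gamma_{h,i}$ with $h\le k$ is a continuous function on $T_j^k$. It is either a coordinate or given by Lemma \ref{lem:read}. Consequently,
\begin{equation}\label{eq:factor}
e_k^{k-1}\text{ and }\beta_k\text{ factor continuously and equivariantly through }e_j^k .
\end{equation}
By Lemma \ref{lem:write}, the operation $\oplus_k$ does not change $e_k^{k-1}$.

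\begin{lem}\label{lem:res}
For each $k\geq 0$ there is a continuous map $\Res_k\colon\X\times\X\to\X$ of the form $\Res_k(X',X)=X'\oplus_kv$, with $\Res_k(X,X)=X$, and with the following property for all $j>k$. If $e_j^k(X_n)\to\xi$, and $e_j^{k-1}(X_n')$ converges to the image of $\xi$ in $T_j^{k-1}$, then $e_j^k(\Res_k(X_n',X_n))\to\xi$.
\end{lem}

\begin{proof}
Take $v=0$ if $R_k(X')=0$, and otherwise
\[
v_i:=\chi\Bigl(\frac{2i}{Q_k(X')}\Bigr)\,\chi\Bigl(\frac{4R_k(X)}{R_k(X')}\Bigr)\,\bigl(\gamma_{k,i}(X)-\gamma_{k,i}(X')\bigr).
\]
Lemma \ref{lem:write}(3) gives continuity where $R_k(X')=0$. With \eqref{eq:stable}, it also gives the convergence when $R_k(\xi)=0$, since no index $(h,i)$ with $h\le k$ is then active.

Let $R_k(\xi)>0$. Each reading $\gamma_{k,i}$ active at $\xi$ is restored exactly for large $n$. For the visible indices we have $v_i\to0$ by Lemma \ref{lem:read}. Now apply Lemma \ref{lem:write}(1) and (2).
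\end{proof}

The next lemma grafts the distant part of $X$ onto $X'$.

\begin{lem}\label{lem:glue}
Let $k\ge1$. There are mm-spaces $\Gl(X',X)$, for $R_k(X')>0$, and paths $\Gl_\vartheta(X)$, $\vartheta\in[0,1]$, from $X$ to $\Gl(X,X)$, for $R_k(X)>0$. They are continuous in all variables and have the following properties.
\begin{enumerate}
\item $e_k^{k-1}(\Gl(X',X))=e_k^{k-1}(X')$ and $e_k^{k-1}(\Gl_\vartheta(X))=e_k^{k-1}(X)$.
\item If $N_{X_n}$ and $N_{X_n'}$ converge to the same $N$ and $R_k(N)=0$, then the $\Delta$-distances from $X_n$ to $\Gl(X_n',X_n)$ and to $\Gl_\vartheta(X_n)$ tend to $0$, uniformly in $\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R:=R_k(X')$. For any coupling $\pi$ of $X'$ and $X$, define on the coupled space
\[
D:=\max\bigl\{\min\{d',\ d_{\rho'}+2R\},\ d^\alpha\bigr\},\qquad\alpha:=\min\Bigl\{1,\frac{(\rho'-2R/\ep_k)_+}{\rho}\Bigr\},
\]
with $\alpha=0$ where $\rho=0$. This is a separable pseudo-metric.

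If $m'\le2R/\ep_k$, then $\alpha$ vanishes at one of the two points, and so $d^\alpha\le d_{\rho'}$. Hence $D=d'$ where $m'\le R$, and $D$ has the radius function $\rho'$. It follows that $c_k(D)=c_k(d')$ and that the readings $\gamma_{h,i}$ with $h<k$ agree. The same holds for convex combinations of $d'$ and $D$. If $R\to0$ and $\rho-\rho'\to0$ in $\pi$-measure, then $D-d\to0$ in measure, by \eqref{eq:cone} and \eqref{eq:root}.

To define $\Gl(X',X)$ we choose $\pi$ as follows. Let $\zeta$ be uniform in $[0,1]$, and let $q$ be the quantile function of $\rho+R\zeta$. Given $\rho+R\zeta=q(v)$, the conditional law of the point is the normalized restriction $\mu_v$ of $\mu$ to $\{0<q(v)-\rho<R\}$. Define $\mu_v'$ in the same way, and put $\pi:=\int_0^1\mu_v'\otimes\mu_v\,dv$.

If the spaces converge with $R$ tending to a positive limit, then $\mu_v$ and $\mu_v'$ converge in total variation for almost every $v$. This gives continuity. In the situation of (2), both quantile functions converge almost everywhere to that of $N$, so $\rho-\rho'\to0$ in measure.

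For $\Gl_\vartheta(X)$, first interpolate linearly from $d$ to $D$ on the diagonal coupling. Then keep the formula for $D$, and interpolate linearly from the diagonal coupling to $\pi$.
\end{proof}

\section{Linearization}\label{sec:lin}

\subsection{Construction of the coordinates}

For $b=(t,B)\in P_0$ put $\bR_k(b):=t+\int_0^\infty(B(r)-\delta_k)_+\,dr$. If $N\sim b$, then $R_k(N)$ and $\bR_k(b)$ vanish together, and in that case $t=0$ and $N=B$. Define
\[
P_k:=\{(b,w_1,\dots,w_k)\in P_0\times E^k\mid\|w_j\|=\bR_j(b)\text{ for }1\le j\le k\},
\]
with the diagonal action of $\R_+$. Fix a homeomorphism between the unit sphere of $E$ and $E$. Over $\{\bR_k>0\}$, we use $w_k/\bR_k$ to identify $P_k$ with $P_{k-1}\times E$, the action on the factor $E$ being trivial. Over $\{\bR_k=0\}$ the last coordinate is absent.

For $\bR_k(b)>0$ put
\[
\eta_k(b):=\bR_k(b)\exp\bigl(-e^k\,\bR_{k+1}(b)/\bR_k(b)\bigr).
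\]
We call a family of mm-spaces \emph{$(k,b)$-small} if the following hold.
\begin{enumerate}
\item[(a)] Any two members have a coupling for which $|c_k(d)-c_k(d')|\le\eta_k(b)$ outside a set of pairs of measure $\delta_k$.
\item[(b)] There is $\mu_0>0$ such that every member satisfies
\[
\mu\{x\mid\mu(U_{2\ep_k\rho(x)+\eta_k(b)}(x))\le\mu_0\}\le3\delta_k .
\]
\end{enumerate}

\begin{prop}\label{prop:tower}
For each $k\ge0$ there are a continuous equivariant map $\phi_k\colon\X\to P_k$ and a corrector $\sigma_k$ for it, with the following properties.
\begin{enumerate}
\item $N_X\sim\phi_0(X)$, and $\phi_k$ lifts $\phi_{k-1}$.
\item For $j>k$ we have $\phi_k=g_j^k\circ e_j^k$ with a continuous equivariant map $g_j^k\colon T_j^k\to P_k$.
\item For $j>k$, if $e_j^k(X_n)\to\xi$ and $p_n\to g_j^k(\xi)$, then $e_j^k(\sigma_k(X_n,p_n))\to\xi$.
\item If $k\ge1$ and $\bR_k(b)>0$, then every fiber of $\phi_k$ over $b$ is $(k,b)$-small.
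\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction. Let $\mathcal D_k\subset\X\times P_k$ be the set of $(X,p)$ such that $N_X\sim p$ if $k=0$, and such that $p$ lies over $\phi_{k-1}(X)$ if $k\ge1$.

It suffices to construct $\phi_k$ together with a continuous map $\sigma'\colon\mathcal D_k\to\X$ that satisfies the identities of a corrector and (3) on $\mathcal D_k$. Indeed, we then put
\[
\sigma_k(X,p):=\sigma'\bigl(\Res_k(X',X),\,p\bigr).
\]
Here $X'=\mathsf M(X,p)$ if $k=0$. If $k\ge1$, then $X'$ is obtained by applying $\sigma_{k-1}$ to $X$ and the image of $p$ in $P_{k-1}$. Property (3) follows from Lemma \ref{lem:res}, combined with Proposition \ref{prop:move} and \eqref{eq:stable} for $k=0$, and with the induction hypothesis for $k\ge1$.

\emph{Step 0: the case $k=0$.} Let $\mathcal R:=\{(N,B)\in\Lambda\times\cN\mid N\sim(R_0(N),B)\}$. Define $N^\pm$ like $B^\pm$, with $t=R_0(N)$. Then $N^-\le\delta$ by \eqref{eq:scales}, and $(N,B)\mapsto(N,\med(N^-,B,N^+))$ retracts $\Lambda\times\cN$ onto $\mathcal R$. Since $\cN$ is an AR, the projection $\mathcal R\to\Lambda$ is soft.

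Apply Proposition \ref{prop:factor} over $\{R_0=1\}$ and extend the result equivariantly. We obtain, over $\{R_0>0\}$, a homeomorphism
\[
\Theta\colon\Lambda\times\R^{\N}\to\mathcal R\times\R^{\N}
\]
preserving $N$. If $R_0(X)>0$, write $\Theta(N_X,\beta_0(X))=(N_X,B,\beta^*)$ and put $\phi_0(X):=(R_0(X),B)$. If $R_0(X)=0$, put $\phi_0(X):=(0,N_X)$. This is continuous because $|N_X-B|\le R_0/r$. The same formula defines $g_j^0$.

For $(X,(t,B'))\in\mathcal D_0$ with $t>0$, let $\sigma'$ rewrite $\beta_0$ to the second component of $\Theta^{-1}(N_X,B',\beta^*)$. For $t=0$ let it be $X$. Distances change by at most $t$. This gives continuity at $t=0$, and also (3) when $R_0(\xi)=0$. When $R_0(\xi)>0$, the change of the code tends to $0$, and (3) follows from Lemma \ref{lem:write}.

Now let $k\ge1$. We abbreviate $T:=T_k^{k-1}$, $e:=e_k^{k-1}$, $g:=g_k^{k-1}$, and $P:=P_{k-1}$.

\emph{Step 1: approximate sections of $e$.} Given $X'\in\X$, $\xi=(\kappa,z)\in T$, and $\tau\in(0,1]$, we modify $X'$ as follows. For $h=0,\dots,k-1$ in this order, apply $\oplus_hv$, where
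\[
v_i:=\chi\Bigl(\frac{(iR_h-R_{h+1})(\kappa)}{\tau}\Bigr)\,\chi\Bigl(\frac{(iR_h-R_{h+1})(X')}{\tau}\Bigr)\,(z_{h,i}-\gamma_{h,i})
\]
for the indices hidden at level $k$, and $v_i:=0$ for the others. Here $\gamma_{h,i}$ is the reading of the current space. Then apply $\sigma_{k-1}(\,\cdot\,,g(\xi))$.

The result $\Adj(X',\xi,\tau)$ is continuous and lies over $g(\xi)$, and $\Adj(X,e(X),\tau)=X$. By Lemma \ref{lem:write} and property (3) for $\sigma_{k-1}$,
\begin{equation}\label{eq:adj}
e(\Adj(X_n',\xi_n,\tau_n))\to\xi=(\kappa,z)\quad\text{if }c_k(X_n')\to\kappa,\ \xi_n\to\xi,\ \tau_n\to0 .
\end{equation}
With $S_\tau$ from Lemma \ref{lem:sep}, put
\begin{align*}
s(\xi,\tau)&:=\Adj(S_\tau\kappa,\ \xi,\ \tau),\\
I(X,\vartheta,\tau)&:=\Adj\bigl((1-\vartheta)d+\vartheta S_\tau c_k(d),\ e(X),\ \tau\bigr),\qquad\vartheta\in[0,1].
\end{align*}
Then $I(X,\cdot,\tau)$ is a path from $X$ to $s(e(X),\tau)$ in a fiber of $\phi_{k-1}$.

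We have $c_k((1-\vartheta)d+\vartheta c_k(d))=c_k(d)$. So by \eqref{eq:stable} and \eqref{eq:adj}, the maps $e\circ s$ and $e\circ I$ extend continuously to $\tau=0$, with the values $\xi$ and $e(X)$ respectively.

The map $\phi_{k-1}$ is soft by Proposition \ref{prop:AR}. Lemma \ref{lem:instant} now shows that $g\colon T\to P$ is soft.

\emph{Step 2: the new coordinate.} Apply Proposition \ref{prop:factor} to $g$ over $\{\bR_k=1\}$ and extend equivariantly. We obtain, over $\{\bR_k>0\}$, an equivariant homeomorphism
\[
(g,\Psi)\colon T\times\R^{\N}\to P\times E .
\]
Each $\xi\in T$ over $\{\bR_k=1\}$ has a neighborhood $U$ in that slice such that $e^{-1}(U)\cap\phi_0^{-1}(b)$ is $(k,b)$-small for every $b$. Indeed, $\eta_k$ is positive and continuous, so (a) follows by gluing couplings. Condition (b) follows from \eqref{eq:reg} and convergence in measure, since $d(x,\cdot)\le c_k(d)(x,\cdot)$ outside a set of $x$ of measure $2\delta_k$.

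Transport this cover of the slice to $P\times E$, and take a fraction of its Lebesgue number function. We obtain a positive continuous invariant function $\epsilon(p,w)$, which is $\frac12$-Lipschitz in $w$, such that
\begin{equation}\label{eq:small}
\{X\mid\phi_{k-1}(X)=p,\ \|\Psi(e(X),\beta')-w\|<\epsilon(p,w)\text{ for some }\beta'\}
\end{equation}
is $(k,b)$-small, where $b$ is the image of $p$ in $P_0$. Here we use that smallness is invariant under scaling the family and $b$ together.

By a fixed homeomorphism, regard the code $\beta_k$ as a pair $(\beta',\beta'')$, with $\beta'\in\R^{\N}$ and with $\beta''$ in the open unit ball of $E$. For $R_k(X)>0$ put $p:=\phi_{k-1}(X)$ and $u:=\Psi(e(X),\beta'(X))$. By the contraction principle, the equation
\begin{equation}\label{eq:psi}
w=u+\epsilon(p,w)\,\beta''(X)
\end{equation}
has a unique solution $w=\psi(X)$, and it depends continuously on $(p,u,\beta'')$. Define $\phi_k(X):=(p,\psi(X))$, the last coordinate being absent if $R_k(X)=0$. This map is continuous and equivariant, and (1) holds. Property (2) follows from \eqref{eq:factor}, and (4) follows from \eqref{eq:small}.

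\emph{Step 3: the map $\sigma'$.} Over $\{\bR_k=0\}$ let $\sigma'$ be $X$. Otherwise take $(X,(p,w))\in\mathcal D_k$. Keep the notation $u$, and put
\[
\lambda:=\|u-w\|/\epsilon(p,w),\qquad\lambda_0:=\|\beta''(X)\|<1 .
\]
Choose a continuous $\vartheta=\vartheta(\lambda,\lambda_0)\in[0,3]$ that equals $0$ for $\lambda\le(1+\lambda_0)/2$ and equals $3$ for $\lambda\ge(3+\lambda_0)/4$. Put
\[
u_\vartheta:=u+(\vartheta-2)_+(w-u),\qquad(\xi_\vartheta,\beta'_\vartheta):=(g,\Psi)^{-1}(p,u_\vartheta).
\]
In all cases $\|u_\vartheta-w\|<\epsilon(p,w)$. Define
\[
X_\vartheta:=
\begin{cases}
\Gl_\vartheta(X)&\text{if }0\le\vartheta\le1,\\
\Gl(I(X,\vartheta-1,\tau),X)&\text{if }1\le\vartheta\le2,\\
\Gl(s(\xi_\vartheta,\tau),X)&\text{if }2\le\vartheta\le3.
\end{cases}
\]
This space lies over $p$ and is continuous in $(X,w,\tau)$. By Step 1 and Lemma \ref{lem:glue}(1), $e(X_\vartheta)$ extends continuously to $\tau=0$ with the value $\xi_\vartheta$. We may therefore choose a continuous $\tau=\tau(X,w)>0$ so small that
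\[
u':=\Psi(e(X_\vartheta),\beta'_\vartheta)\quad\text{satisfies}\quad\|u'-w\|<\epsilon(p,w).
\]
Let $\sigma'(X,(p,w))$ be $X_\vartheta$ with its $k$-th code rewritten to
\[
\bigl(\beta'_\vartheta,\ (w-u')/\epsilon(p,w)\bigr).
\]
Rewriting does not change $e$. So by \eqref{eq:psi} the result is sent to $(p,w)$ by $\phi_k$. If $w=\psi(X)$, then $\lambda=\lambda_0$ and $\vartheta=0$, the code is not changed, and the result is $X$. The map $\sigma'$ is continuous over $\{\bR_k>0\}$.

Suppose that the base points $b_n$ converge to a point $b=(0,B)$ with $\bR_k(b)=0$. All the spaces in the construction lie over $b_n$, so their tails converge to $B$, and their scales $R_k$ tend to $0$. By Lemmas \ref{lem:glue}(2) and \ref{lem:write}(3), the $\Delta$-distance between $X_n$ and the output of $\sigma'$ tends to $0$. This proves continuity over $\{\bR_k=0\}$. With \eqref{eq:stable}, it also proves (3) when $R_k(\xi)=0$.

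Finally consider (3) with $R_k(\xi)>0$. By \eqref{eq:factor}, $\lambda$ and $\lambda_0$ have the same limit, which is less than $1$. Hence $\vartheta=0$ for large $n$, and the change of the code tends to $0$. Lemma \ref{lem:write} gives (3). This completes the induction.
\end{proof}

\subsection{Passing to the limit}

Let $P_\infty$ be the inverse limit of the spaces $P_k$, and let $\Phi:=(\phi_k)_k\colon\X\to P_\infty$.

\begin{prop}\label{prop:limit}
The map $\Phi$ is an equivariant homeomorphism.
\end{prop}

\begin{proof}
The only space over $0\in P_0$ is $*$. If $\phi_0(X_n)\to0$, then $X_n\to*$ by \eqref{eq:root}.

Let $p=(p_k)\in P_\infty$ lie over $b\neq0$, so that $\bR_k(b)>0$ for large $k$. We first claim that
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\eta_k(b)=0 .
\end{equation}
Suppose that $\eta_k\ge c>0$ for all large $k$. Then $a_k:=\log(\bR_k/c)$ satisfies $a_k\ge e^k\bR_{k+1}/\bR_k\ge e^k$. It follows that $a_{k+1}-a_k\le\log a_k\le a_k$. So $a_k=O(2^k)$, which contradicts $a_k\ge e^k$.

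Each $\phi_k$ is onto, because it has a corrector. Choose $X_n\in\phi_n^{-1}(p_n)$. Since $N_{X_n}\le B^+$, the distributions of the distances are tight. Given $\ep>0$, use \eqref{eq:liminf} to choose $k$ with $\eta_k(b)<\ep/2$ and $3\delta_k+B^+(\ep/(4\ep_k))<\ep$. The spaces $X_n$ with $n\ge k$ lie in one fiber of $\phi_k$. By condition (b) they satisfy the second hypothesis of Theorem \ref{thm:GPW} for this $\ep$. So a subsequence converges in $\X$, and its limit is sent to $p$. Thus $\Phi$ is onto.

By condition (a), \eqref{eq:c}, and \eqref{eq:scales}, any fiber of $\phi_k$ over $b$ has $\Delta$-diameter at most
\[
\theta_k(b):=\eta_k(b)+3\delta_k+2\int_0^1B^+(r/\ep_k)\,dr .
\]
This function is continuous on $\{\bR_k>0\}$, and $\liminf_k\theta_k(b)=0$. So $\Phi$ is injective.

If $\Phi(X_n)\to\Phi(X)=p$, then $\sigma_k(X,\phi_k(X_n))$ converges to $X$ and lies in the same fiber of $\phi_k$ as $X_n$. Hence $\limsup_n\Delta(X_n,X)\le\theta_k(b)$ for all large $k$, and $X_n\to X$. The proof is complete.
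\end{proof}

\begin{prop}\label{prop:model}
The space $P_\infty$ is equivariantly homeomorphic to $F$.
\end{prop}

\begin{proof}
The derivative of the quantile function identifies $\cN$ with the cone of Radon measures $\mathsf m$ on $[1-\delta,1)$, with the vague topology. In these terms
\[
\bR_k(b)=t+\int(1-\delta_k-v)_+\,d\mathsf m(v).
\]
Choose an increasing sequence of finite sets $D_k\subset[1-\delta,1-\delta_k]$, containing the endpoints, whose union is dense in $[1-\delta,1)$. Let $V_k$ be the space of continuous piecewise linear functions with nodes in $D_k$ that vanish on $[1-\delta_k,1)$. Let $C_k$ be the product of $[0,\infty)$ with the cone of positive functionals on $V_k$.

Then $C_k$ is an orthant, $C_0=[0,\infty)$, and $P_0=\varprojlim C_k$. The functions $\bR_j$ with $j\le k$ are linear on $C_k$, and $\bR_k$ is positive away from the origin. Therefore $P_\infty=\varprojlim\tilde C_k$, where
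\[
\tilde C_k:=\{(c,w_1,\dots,w_k)\in C_k\times E^k\mid\|w_j\|=\bR_j(c)\}.
\]

Consider the linear map $C_k\to C_{k-1}\times\R$ given by restriction and by $\bR_k$. Adding mass at $1-\delta_{k-1}$ increases only the second component. So its image is a polyhedral cone $\{(c',a)\mid a\ge a_k(c')\}$, with $a_k$ continuous and $1$-homogeneous.

A linear surjection between polyhedra is open and has closed convex fibers, so it is soft by Michael's selection theorem \cite{M}. Subtracting $a_k$, we obtain a soft equivariant map $C_k\to C_{k-1}\times[0,\infty)$, and only the origin is sent to the origin. Apply Proposition \ref{prop:factor} on a slice, with the unit sphere in place of $E$, and extend radially. This gives equivariant homeomorphisms over $C_{k-1}$:
\begin{align*}
\{(c,w)\mid\|w\|=\bR_k(c)\}&\cong\{(c',a,w)\mid a\ge0,\ \|w\|=\bR_{k-1}(c')+a\}\\
&\cong\{(c',w)\mid\|w\|\ge\bR_{k-1}(c')\}\ \cong\ C_{k-1}\times E .
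\end{align*}
The last one is $w\mapsto r\,h(w/r)$, where $r=\bR_{k-1}(c')$ and $h$ is the map \eqref{eq:hole}. It moves points by at most $4r$, so it extends by the identity to $r=0$.

Hence $\tilde C_k\cong\tilde C_{k-1}\times E$ equivariantly over $\tilde C_{k-1}$, and $P_\infty\cong[0,\infty)\times E^{\N}$. Finally, $[0,\infty)\times E\cong E$ equivariantly, because a closed hemisphere of $E$ is homeomorphic to the sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:limit} and \ref{prop:model}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Statement (1) is immediate. Statement (2) holds because the linear automorphisms of $F$ act transitively on $F\setminus\{0\}$. Statement (3) follows from $F\cong E\cong E\setminus\{0\}$.

For (4), call a set \emph{bounded} if $t_nx_n$ tends to the fixed point whenever $x_n$ lies in the set and $t_n\to0$. This notion is invariant under conjugacy. A Banach space has a bounded neighborhood of $0$, and every bounded subset of $\R^{\N}$ is precompact. The space $F$ has neither property.
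\end{proof}

\subsection{Contractibility of $\Sigma$}

We use the separation distance $\Sep$ (see \cite{MMG}).

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Give $\X$ either of the two topologies. For $s\ge0$ put
\[
\lambda_s(X):=s\int_{1/(s+2)}^1\Sep(X;a,a)\,da .
\]
This is $1$-homogeneous in $X$. It is continuous in $(s,X)$ by the limit formula for the separation distance \cite[Theorem 1.1]{OS} and dominated convergence. If $s_n\to\infty$ and $X_n\to X\neq*$, then $\lambda_{s_n}(X_n)\to\infty$.

Fix $Y\in\X_*$. The $l^1$-product of mm-spaces is continuous for both topologies (see \cite{K} for the concentration topology). Define
\[
h_s(X):=[\,X\times\lambda_s(X)Y\,]\in\Sigma\quad\text{for }0\le s<\infty,\qquad h_\infty(X):=[Y].
\]
Then $h_0(X)=[X]$. Continuity at $s=\infty$ follows from $h_s(X)=[\lambda_s(X)^{-1}X\times Y]$. The map $h$ is constant on orbits, and $\X_*\times[0,\infty]\to\Sigma\times[0,\infty]$ is open. So $h$ descends to a contraction of $\Sigma$.
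\end{proof}

\section{Further questions}\label{sec:Q}

Theorem \ref{thm:main} concerns the box topology. Our readings are not continuous for the concentration topology, and the following remain open.

\begin{qst}
Is the change of scale on the completion of $\X$ for the observable distance conjugate to the scalar multiplication of $F$? Does $\X$ itself, with the concentration topology, have a linear model?
\end{qst}

The action on the pyramidal compactification has infinitely many fixed points, which are determined in \cite{KNS}.

\begin{qst}
Is there a model for this action up to conjugacy? Is the quotient of the complement of the fixed-point set contractible?
\end{qst}

\end{document}
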